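\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ric}{Ric}
\newcommand{\sff}{{\rm II}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Quadratic decay and covering spaces]{A short proof of the sharp
decomposition theorem for 3-manifolds of positive scalar curvature with
quadratic decay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 53C23; Secondary 53C21}

\begin{abstract}
We give a short proof of Chen's theorem: a complete orientable 3-manifold of
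positive scalar curvature with at most $C$-quadratic decay, $C>\frac23$, is a
possibly infinite connected sum of spherical manifolds and copies of
$\mathbb{S}^2\times\mathbb{S}^1$, and the constant $\frac23$ is sharp.

The main point is that the curvature bound passes to every covering space with
the same constant. The $\mu$-bubble argument that cuts the manifold along
spheres therefore also rules out aspherical summands, by Poincar\'e duality in a
cover. No separate obstruction to positive scalar curvature is needed. Sharpness
follows from one explicit metric on $\mathbb{R}^2\times\mathbb{S}^1$, without
gluing.
\end{abstract}

\maketitle

\section{Introduction}

In dimension three, positivity of the scalar curvature $R$ leaves little room
for topology. Call a closed 3-manifold \emph{spherical} if it is a quotient of
the round $\S^3$ by a free isometric action of a finite group, and
\emph{aspherical} if its universal cover is contractible. By the work of
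Schoen--Yau \cite{SY}, Gromov--Lawson \cite{GL} and Perelman \cite{P1,P2,P3}, a
closed orientable 3-manifold with $R>0$ is a connected sum of spherical
manifolds and copies of $\S^2\times\S^1$.

For complete open manifolds with $R\ge1$ the same conclusion holds, provided
infinite sums are allowed. This was proved under additional hypotheses by
Chang--Weinberger--Yu \cite{CWY} and Bessi\`eres--Besson--Maillot \cite{BBM},
and in general by Gromov \cite[Section 3.10.2]{Gromov} and J.~Wang \cite{Wang}.
Motivated by Gromov's critical rate of decay conjecture
\cite[Section 3.6.1]{Gromov}, one may ask how fast $R$ can tend to zero before
the conclusion fails.

\begin{definition}[\cite{BGS,Chen}]\label{def:decay}
The scalar curvature of a complete Riemannian manifold $M$ has \emph{at most
$C$-quadratic decay at infinity} if there are $x\in M$ and $D_0>0$ such that
\[
R(y)>\frac{C}{d(x,y)^2}\qquad\text{whenever } d(x,y)\ge D_0 .
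\]
\end{definition}

Balacheff, Gil Moreno de Mora Sard\`a and Sabourau \cite{BGS} obtained the
decomposition for $C>64\pi^2$. Chen then found the sharp constant.

\begin{theorem}[{Chen \cite[Theorem 1.5]{Chen}}]\label{thm:main}
If a complete connected orientable Riemannian 3-manifold has positive scalar
curvature with at most $C$-quadratic decay at infinity, where $C>\frac23$, then
it is a possibly infinite connected sum of spherical manifolds and copies of
$\S^2\times\S^1$.

The manifold $\R^2\times\S^1$ is not such a connected sum, although for each
$0<C<\frac23$ it carries a complete metric of positive scalar curvature with at
most $C$-quadratic decay at infinity.
\end{theorem}

The proof of the decomposition in \cite{Chen} has two geometric steps. First,
$\mu$-bubbles cut the manifold along spheres into compact pieces. Second,
aspherical summands are excluded by a theorem of Chen--Chu--Zhu \cite{CCZ}, which
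forbids complete metrics with $R>0$ on the connected sum of a closed aspherical
3-manifold with an arbitrary one. Chen \cite{Chen2} has since given a shorter
proof of that obstruction, by constructing positive scalar curvature metrics on
the doubles of large domains and applying the closed case
\cite[Theorem 8.1]{GL}. The second step is also a separate argument in
\cite{Wang}, where it uses minimal surfaces, and in \cite{BGS}, where it uses
fill radius and ends of groups.

Two recent works go beyond Theorem \ref{thm:main}, with longer proofs. Z.~Wang
and Zhu \cite{WZ} solve a prescribed mean curvature equation to pass from
$C>\frac{n-1}{n}$ to a complete metric with $R\ge1$ in every dimension $n\ge3$.
For $n=3$ this reduces the decomposition to the theorem of Gromov and J.~Wang.
You and Zhang \cite{YZ} classify the 3-manifolds that have complete metrics with
$R>0$, with no decay assumption.

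In this paper we prove Theorem \ref{thm:main} without the second geometric step.
We use the following notion (cf.\ \cite[Section 3.1]{BBM2}).

\begin{definition}
A 3-manifold \emph{has a spherical exhaustion} if each of its compact subsets
lies in the interior of a compact smooth domain whose boundary is a (possibly
empty) union of 2-spheres.
\end{definition}

The proof rests on a construction, an exhaustion result, and a criterion that
does not involve curvature.

\begin{proposition}\label{prop:construction}
Let $(t,\theta)$ be polar coordinates on $\R^2$, and let
$z\in\S^1=\R/2\pi\Z$. The metric
\[
g=dt^2+t^2(1+t^2)^{-2/3}\,d\theta^2+(1+t^2)^{1/3}\,dz^2
\]
on $\R^2\times\S^1$ is smooth and complete. Its scalar curvature is positive and
has at most $C$-quadratic decay at infinity for all $0<C\le\frac23$.
\end{proposition}

\begin{proposition}\label{prop:exhaustion}
If $M$ satisfies the hypotheses of the first part of Theorem \ref{thm:main},
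then every connected covering space of $M$, including $M$ itself, has a
spherical exhaustion.
\end{proposition}

\begin{proposition}\label{prop:criterion}
If every connected covering space of a connected orientable 3-manifold $M$ has a
spherical exhaustion, then $M$ is a possibly infinite connected sum of spherical
manifolds and copies of $\S^2\times\S^1$.
\end{proposition}

The torus $\T^3$ shows how the criterion works. It is covered by
$\R^2\times\S^1$. If this cover had a spherical exhaustion, we could cut off
$dz$ along spheres and obtain a compactly supported closed 1-form that is not
exact. Poincar\'e duality forbids such a form. The same argument excludes every
aspherical summand, and it also shows that $\R^2\times\S^1$ does not decompose.

Several ingredients come from earlier work. For $M$ itself, Proposition
\ref{prop:exhaustion} is the three-dimensional case of
\cite[Proposition 1.8]{Chen}, which extends \cite[Section 3.7.2]{Gromov}. We
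prove it in full, using Gromov's $\mu$-bubbles and Chen's choice of prescribed
mean curvature. Covers with infinite cyclic fundamental group are a classical
tool for aspherical 3-manifolds, see \cite[Section 8]{GL} and \cite{Wang}, and
decaying curvature bounds are lifted to the universal cover in
\cite[Section 2]{BGS}. The metric $g$ is asymptotic to the extremal warped end
of \cite[Section 2]{Chen}, which is closed up there by the smoothing theorem of
Brendle--Marques--Neves \cite{BMN}. It is noted in \cite{WZ} that Chen's
construction attains the value $\frac23$ asymptotically. What we add is the use
of the sharp exhaustion on covers, its combination with Proposition
\ref{prop:criterion}, and the closed formula for $g$.

Beyond textbook material we quote three results, all of which are also used in
\cite{Chen}: smooth approximation of Lipschitz functions, existence of
$\mu$-bubbles (Theorem \ref{thm:bubble}), and the topological decomposition of
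closed 3-manifolds (Theorem \ref{thm:closed}). None of them has a curvature
hypothesis.

Section \ref{sec:example} checks the example, and Section \ref{sec:bubbles}
proves Proposition \ref{prop:exhaustion}. Section \ref{sec:topology} contains
the proofs of Proposition \ref{prop:criterion} and Theorem \ref{thm:main}.
Manifolds are smooth, and have no boundary unless one is mentioned.

\section{Proof of Proposition \ref{prop:construction}}\label{sec:example}

Put $w=1+t^2$. In Cartesian coordinates on $\R^2$,
\[
g=dx_1^2+dx_2^2+\frac{w^{-2/3}-1}{t^2}\,(x_1\,dx_2-x_2\,dx_1)^2+w^{1/3}dz^2 .
\]
The coefficients are smooth functions of $t^2$, so $g$ is a smooth metric across
$t=0$. It is complete because $t$ is proper and 1-Lipschitz.

Write $g=dt^2+u^2d\theta^2+v^2dz^2$, where $u=tw^{-1/3}$ and $v=w^{1/6}$. Then
\[
\frac{u''}{u}=-\frac{18+2t^2}{9w^2},\qquad
\frac{v''}{v}=\frac{3-2t^2}{9w^2},\qquad
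\frac{u'v'}{uv}=\frac{3+t^2}{9w^2},
\]
and hence
\[
R=-2\Big(\frac{u''}{u}+\frac{v''}{v}+\frac{u'v'}{uv}\Big)
=\frac23\cdot\frac{t^2+4}{(t^2+1)^2}>0 .
\]
The distance $r$ to a point of the circle $\{t=0\}$ satisfies
$t\le r\le t+\pi$. If $r\ge\pi+1$, then $t\ge1$, so $t^2(t^2+4)>(t^2+1)^2$ and
$R>\frac{2}{3t^2}\ge\frac{2}{3r^2}$. \qed

\section{Exhaustion of covering spaces via $\mu$-bubbles}\label{sec:bubbles}

Let $V$ be a compact connected orientable Riemannian 3-manifold whose boundary
is the disjoint union of two nonempty closed surfaces $\partial_+V$ and
$\partial_-V$, not necessarily connected. Let $h$ be a smooth function on the
interior $\mathring V$ that tends to $\pm\infty$ at $\partial_\pm V$. Fix a
collar $\Omega_0$ of $\partial_+V$. For sets $\Omega$ of finite perimeter with
$\Omega\,\Delta\,\Omega_0\Subset\mathring V$, put
\[
\cA(\Omega)=\cH^2(\partial^*\Omega\cap\mathring V)
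-\int_V(\chi_\Omega-\chi_{\Omega_0})\,h\,d\cH^3 ,
\]
where $\partial^*$ is the reduced boundary. A minimizer is called a
\emph{$\mu$-bubble}.

\begin{theorem}[{\cite[Proposition 2.1]{Zhu}, \cite[Proposition 12]{CL}}]
\label{thm:bubble}
The functional $\cA$ has a minimizer $\Omega$ in this class, and $\Omega$ is a
compact domain with smooth boundary.
\end{theorem}

In particular, $\Omega$ contains a neighborhood of $\partial_+V$ and misses
$\partial_-V$. The next lemma is the standard stability argument of Schoen--Yau
and Gromov.

\begin{lemma}\label{lem:spheres}
If $R+\frac32h^2-2|\nabla h|>0$ on $\mathring V$, then every component $\Sigma$
of $\partial\Omega\cap\mathring V$ is a 2-sphere.
\end{lemma}

\begin{proof}
Let $\nu$ be the outward unit normal of $\Sigma$. Let $\sff$, $H$ and $\kappa$
be its second fundamental form, mean curvature and Gauss curvature. The first
variation of $\cA$ with normal speed $\psi$ is $\int_\Sigma(H-h)\psi$, so $H=h$
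on $\Sigma$.

Now move $\Sigma$ through the parallel surfaces $\Sigma_s$, keeping the other
components fixed. The resulting domains satisfy
$\frac{d}{ds}\cA(\Omega_s)=\int_{\Sigma_s}(H-h)$. The integrand vanishes at
$s=0$, so minimality gives
\[
0\le\int_\Sigma\partial_s(H-h)
=-\int_\Sigma\big(\Ric(\nu,\nu)+|\sff|^2+\partial_\nu h\big).
\]
By the Gauss equation and the inequality $|\sff|^2\ge\frac12H^2$,
\[
2\Ric(\nu,\nu)+2|\sff|^2=R-2\kappa+|\sff|^2+H^2\ge R-2\kappa+\tfrac32h^2 .
\]
The Gauss--Bonnet theorem now yields
\[
4\pi\chi(\Sigma)=\int_\Sigma2\kappa
\ge\int_\Sigma\big(R+\tfrac32h^2-2|\nabla h|\big)>0 .
\]
Since $\Sigma$ is two-sided in an orientable manifold, it is orientable. Hence
it is a sphere.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:exhaustion}]
We first lift the curvature bound. Let $x$ and $D_0$ be as in Definition
\ref{def:decay}. Choose $D>0$ so that $R>C/D^2$ on the compact ball
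$\overline B(x,D_0)$. Then $R>C/(d(x,\cdot)+D)^2$ on all of $M$.

Let $p\colon N\to M$ be a connected covering. It is orientable, and the
pulled-back metric is complete. Let $r$ be the distance in $N$ to a point of
$p^{-1}(x)$. As $p$ does not increase distances, $r\ge d(x,p(\cdot))$. Therefore
\begin{equation}\label{eq:lift}
R>\frac{C}{(r+D)^2}\qquad\text{on all of }N .
\end{equation}

From now on we work in $N$. Since $C>\frac23$, there are $0<\lambda<1$ and
$\omega>0$ with $\lambda^2C=\frac23(1+\omega^2)$. For every $\varepsilon>0$, a
$\lambda$-Lipschitz function on a Riemannian manifold is uniformly
$\varepsilon$-close to a smooth $(\lambda+\varepsilon)$-Lipschitz function
(\cite[Section 2]{GW}, \cite[Theorem 1]{AFLR}). Applying this to
$\lambda(r+D)+1$, we get a smooth function $\rho\ge\lambda(r+D)$ with
$|\nabla\rho|\le1$. It is positive and proper, and by \eqref{eq:lift}
\begin{equation}\label{eq:rho}
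R>\frac{2(1+\omega^2)}{3\rho^2}.
\end{equation}

Let $E\subset N$ be compact. By Sard's theorem there is $a>0$ such that $\rho<a$
on $E$ and both $a$ and $b=ae^{2\pi/\omega}$ are regular values of $\rho$. For
$a<s<b$ set
\[
f(s)=\frac{2}{3s}\big(1+\omega\,c(s)\big),\qquad
c(s)=\cot\Big(\frac\omega2\log\frac sa\Big).
\]
Then $f\to+\infty$ at $a$ and $f\to-\infty$ at $b$. From
$c'=-\frac{\omega}{2s}(1+c^2)$ we find
\[
-2f'=\frac{2}{3s^2}\big(2+2\omega c+\omega^2+\omega^2c^2\big)
=\frac32f^2+\frac{2(1+\omega^2)}{3s^2}.
\]
By \eqref{eq:rho} and $|\nabla\rho|\le1$, the function $h=f\circ\rho$ thus
satisfies $2|\nabla h|<\frac32h^2+R$ on $\{a<\rho<b\}$.

For each of the finitely many components $V$ of $\{a\le\rho\le b\}$, put
$\partial_+V=V\cap\{\rho=a\}$ and $\partial_-V=V\cap\{\rho=b\}$. If both are
nonempty, let $\Omega_V$ be the $\mu$-bubble given by Theorem \ref{thm:bubble}.
If $\partial_-V$ is empty, let $\Omega_V=V$. In the remaining case let
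$\Omega_V=\emptyset$. Then
\[
K=\{\rho\le a\}\cup\bigcup_V\Omega_V
\]
is a compact smooth domain whose interior contains $\{\rho\le a\}\supset E$. Its
boundary consists of the surfaces $\partial\Omega_V\cap\mathring V$, which are
unions of spheres by Lemma \ref{lem:spheres}.
\end{proof}

\section{Proof of the decomposition theorem}\label{sec:topology}

Infinite connected sums are understood as in \cite{Wang,BGS,Chen}.

\begin{definition}
Let $\mathcal G$ be a connected locally finite graph, with a closed connected
oriented 3-manifold $P_v$ at each vertex $v$. Let $P_v^\circ$ be $P_v$ minus the
interiors of disjoint closed balls, one for each end of an edge at $v$. Glue the
pieces $P_v^\circ$ along their boundary spheres, as the edges prescribe, by
orientation-reversing diffeomorphisms. The result is a \emph{connected sum} of
the $P_v$ modeled on $\mathcal G$.
\end{definition}

We use the prime decomposition together with Perelman's theorem that closed
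3-manifolds with finite fundamental group are spherical, in the following form.

\begin{theorem}[Kneser \cite{Kneser}, Milnor \cite{Milnor}, Perelman
\cite{P1,P2,P3}]\label{thm:closed}
Every closed connected orientable 3-manifold is a finite connected sum, in the
usual sense, of manifolds each of which is spherical, aspherical, or
$\S^2\times\S^1$.
\end{theorem}

Aspherical summands will be detected by closed 1-forms, which can be cut off
along spheres.

\begin{lemma}\label{lem:cutoff}
Let $Z$ be a 3-manifold with boundary, all of whose boundary components are
spheres. Let $\alpha$ be a closed 1-form on $Z$ with compact support, which may
meet $\partial Z$. Then $\alpha$ differs by an exact form from a closed 1-form
with compact support in the interior of $Z$.
\end{lemma}

\begin{proof}
The support of $\alpha$ meets finitely many boundary spheres $S_j$. Choose
disjoint collars of them. The collars are simply connected, so
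$\alpha=d\varphi_j$ on the $j$th one. Let $\eta_j$ be a smooth function with
compact support in that collar and equal to $1$ near $S_j$. Then
$\alpha-d\big(\sum_j\eta_j\varphi_j\big)$ is the required form.
\end{proof}

\begin{lemma}\label{lem:forms}
Let $N$ be a connected orientable 3-manifold with $\pi_1(N)\cong\Z$, and let
$\gamma$ be a smooth loop representing a generator.
\begin{enumerate}
\item If $N$ has a spherical exhaustion, then it carries a compactly supported
closed 1-form $\beta$ with $\int_\gamma\beta=1$.
\item If $N$ is homotopy equivalent to $\S^1$, then it carries no such form.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By de Rham's theorem there is a closed 1-form $\alpha$ with
$\int_\gamma\alpha=1$. Take a compact domain $K\supset\gamma$ bounded by
spheres, apply Lemma \ref{lem:cutoff} to $\alpha|_K$, and extend by zero.

(2) Poincar\'e duality gives $H^1_c(N;\R)\cong H_2(N;\R)=0$, so every compactly
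supported closed 1-form is exact.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:criterion}]
We begin by cutting $M$ along spheres, as in \cite{Wang,BGS,Chen}. Write
$M=\bigcup_iK_i$, where $K_0=\emptyset$, each $K_i$ is a compact domain bounded
by spheres, and $K_i\subset\mathring K_{i+1}$. Cap off each component of
$K_{i+1}\setminus\mathring K_i$ with balls and apply Theorem \ref{thm:closed}.
After an isotopy, the finitely many spheres realizing that connected sum miss
the capping balls. All these spheres, together with the components of the
$\partial K_i$, form a locally finite disjoint family in $M$. This family
presents $M$ as a connected sum modeled on its dual graph. Each summand $P$ is
spherical, aspherical, or $\S^2\times\S^1$, and its piece $P^\circ$ is a compact
domain in $M$.

Suppose that some $P$ is aspherical. Then $\pi_1(P)$ is nontrivial, because a
closed 3-manifold is not contractible, and it is torsion-free
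\cite[Proposition 2.45]{Hatcher}. So it has an infinite cyclic subgroup
$\Gamma$. Since $\partial P^\circ$ consists of spheres, van Kampen's theorem
shows that $\pi_1(P^\circ)\to\pi_1(P)$ is an isomorphism and that
$\pi_1(P^\circ)\to\pi_1(M)$ is injective. We may therefore regard $\Gamma$ as a
subgroup of all three groups. Let
\[
Z\to P^\circ,\qquad N\to M,\qquad Q\to P
\]
be the connected coverings corresponding to $\Gamma$. In each of $N$ and $Q$,
the component of the preimage of $P^\circ$ through the basepoint is the covering
of $P^\circ$ corresponding to $\Gamma$. Thus we have embeddings
\[
N\hookleftarrow Z\hookrightarrow Q
\]
with closed images, and both induce isomorphisms of fundamental groups. The
boundary components of $Z$ cover spheres, so they are spheres. Fix a smooth loop
$\gamma$ in $Z$ that generates $\pi_1(Z)\cong\Z$.

By hypothesis $N$ has a spherical exhaustion. Lemma \ref{lem:forms}(1) gives a
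compactly supported closed 1-form $\beta$ on $N$ with $\int_\gamma\beta=1$. As
$Z$ is closed in $N$, the restriction $\beta|_Z$ has compact support. Apply
Lemma \ref{lem:cutoff} to it and extend by zero to $Q$. We obtain a compactly
supported closed 1-form on $Q$ whose integral over $\gamma$ is $1$. But $Q$ is
orientable, has contractible universal cover, and has fundamental group $\Z$. It
is therefore homotopy equivalent to $\S^1$, and we have contradicted Lemma
\ref{lem:forms}(2). Hence no summand is aspherical.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Propositions \ref{prop:exhaustion} and \ref{prop:criterion} give the
decomposition.

Proposition \ref{prop:construction} gives the metric on $\R^2\times\S^1$. Any
connected sum of closed manifolds modeled on a locally finite graph has a
spherical exhaustion, by finite unions of pieces. The two parts of Lemma
\ref{lem:forms} show that $\R^2\times\S^1$ has none. So it is not such a sum,
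and the constant $\frac23$ is optimal.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AFLR} D. Azagra, J. Ferrera, F. L\'opez-Mesas, and Y. Rangel,
\emph{Smooth approximation of Lipschitz functions on Riemannian manifolds},
J. Math. Anal. Appl. \textbf{326} (2007), 1370--1378.

\bibitem{BGS} F. Balacheff, T. Gil Moreno de Mora Sard\`a, and S. Sabourau,
\emph{Complete 3-manifolds of positive scalar curvature with quadratic decay},
Math. Ann. \textbf{392} (2025); arXiv:2407.07198.

\bibitem{BBM} L. Bessi\`eres, G. Besson, and S. Maillot,
\emph{Ricci flow on open 3-manifolds and positive scalar curvature},
Geom. Topol. \textbf{15} (2011), 927--975.

\bibitem{BBM2} L. Bessi\`eres, G. Besson, and S. Maillot,
\emph{Open 3-manifolds which are connected sums of closed ones},
arXiv:2001.11883.

\bibitem{BMN} S. Brendle, F. C. Marques, and A. Neves,
\emph{Deformations of the hemisphere that increase scalar curvature},
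Invent. Math. \textbf{185} (2011), 175--197.

\bibitem{CWY} S. Chang, S. Weinberger, and G. Yu,
\emph{Taming 3-manifolds using scalar curvature},
Geom. Dedicata \textbf{148} (2010), 3--14.

\bibitem{Chen} S. Chen,
\emph{Optimal decay constant for complete manifolds of positive scalar curvature
with quadratic decay}, Math. Ann. \textbf{395} (2026); arXiv:2508.04173.

\bibitem{Chen2} S. Chen,
\emph{Uniformly positive scalar curvature on manifold interiors},
arXiv:2610.07608.

\bibitem{CCZ} S. Chen, J. Chu, and J. Zhu,
\emph{Positive scalar curvature metrics and aspherical summands},
arXiv:2312.04698.

\bibitem{CL} O. Chodosh and C. Li,
\emph{Generalized soap bubbles and the topology of manifolds with positive
scalar curvature}, Ann. of Math. (2) \textbf{199} (2024), 707--740.

\bibitem{GW} R. E. Greene and H. Wu,
\emph{$C^\infty$ approximations of convex, subharmonic, and plurisubharmonic
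functions}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{12} (1979), 47--84.

\bibitem{Gromov} M. Gromov,
\emph{Four lectures on scalar curvature}, Perspectives in Scalar Curvature,
Vol.~1, World Scientific, 2023; arXiv:1908.10612.

\bibitem{GL} M. Gromov and H. B. Lawson, Jr.,
\emph{Positive scalar curvature and the Dirac operator on complete Riemannian
manifolds}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{58} (1983), 83--196.

\bibitem{Hatcher} A. Hatcher,
\emph{Algebraic Topology}, Cambridge University Press, 2002.

\bibitem{Kneser} H. Kneser,
\emph{Geschlossene Fl\"achen in dreidimensionalen Mannigfaltigkeiten},
Jahresber. Deutsch. Math.-Verein. \textbf{38} (1929), 248--260.

\bibitem{Milnor} J. Milnor,
\emph{A unique decomposition theorem for 3-manifolds},
Amer. J. Math. \textbf{84} (1962), 1--7.

\bibitem{P1} G. Perelman,
\emph{The entropy formula for the Ricci flow and its geometric applications},
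arXiv:math/0211159.

\bibitem{P2} G. Perelman,
\emph{Ricci flow with surgery on three-manifolds}, arXiv:math/0303109.

\bibitem{P3} G. Perelman,
\emph{Finite extinction time for the solutions to the Ricci flow on certain
three-manifolds}, arXiv:math/0307245.

\bibitem{SY} R. Schoen and S.-T. Yau,
\emph{Existence of incompressible minimal surfaces and the topology of three
dimensional manifolds with non-negative scalar curvature},
Ann. of Math. (2) \textbf{110} (1979), 127--142.

\bibitem{Wang} J. Wang,
\emph{Topology of complete 3-manifolds with uniformly positive scalar
curvature}, Trans. Amer. Math. Soc. \textbf{378} (2025); arXiv:2212.14383.

\bibitem{WZ} Z. Wang and J. Zhu,
\emph{Uniform positive scalar curvature from supercritical quadratic decay},
arXiv:2610.05933.

\bibitem{YZ} J. You and H. Zhang,
\emph{On the classification of 3-manifolds admitting positive scalar curvature},
arXiv:2612.20634.

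\bibitem{Zhu} J. Zhu,
\emph{Width estimate and doubly warped product},
Trans. Amer. Math. Soc. \textbf{374} (2021), 1497--1511.

\end{thebibliography}

\end{document}
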